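\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}.}
\newcommand{\proofof}[1]{\par\medskip\noindent\textbf{Proof of #1.}}
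\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Ultimate recovery without smoothness]{Ultimate recovery in the Gaussian risk model without smoothness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a centered Gaussian process with stationary increments whose variance is regularly varying at infinity. We study the time $\RR_T(u)$ between the first and the last passage of $X(t)-ct$, $t\in[0,T]$, above a high level $u$. D\c ebicki and Liu found the limit law of $\RR_\infty(u)$ for twice differentiable variances that have ultimately monotone derivatives and are regularly varying at zero. We approximate the law of the whole excursion set, for any horizon $T=T_u$ and with no differentiability. For $T=\infty$ this yields a necessary and sufficient condition for the Pickands-type joint law of the recovery time and the time in red. An example with analytic variance shows that regular variation alone is not enough. If the variance is ultimately convex or concave, no assumption at zero is needed at all.
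\end{abstract}
\maketitle

\section{Introduction}

Let $X(t)$, $t\in\R$, be a centered Gaussian process with stationary increments, continuous sample paths, $X(0)=0$ and variance function $\sigma^2$. Given an initial capital $u>0$, a premium rate $c>0$ and a horizon $T\in(0,\infty]$, the risk process $u+ct-X(t)$ is negative on the set
\[
\EE_u=\{t\in[0,T]:X(t)-ct>u\}.
\]
The ruin probability is $\psi(u)=\PP(\EE_u\ne\emptyset)$. The \emph{ultimate recovery time} $\RR_T(u)$ is the diameter of $\EE_u$, and the \emph{time in red} $\mathcal S_T(u)$ is its Lebesgue measure. Both are always taken conditionally on ruin.

For $T=\infty$ the asymptotics of $\psi(u)$ go back to \cite{HP99,De02,Di05}. The first and the last ruin time merge on the scale $\sigma(u)$, see \cite{HZ}, so $\RR_\infty(u)$ lives on a finer scale. D\c ebicki and Liu \cite[Theorem 2.1]{DL} found this scale and the limit law, which is a ratio of Pickands-type constants. Besides regular variation of $\sigma^2$ at infinity, they assume that
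\begin{itemize}
\item $\sigma^2$ is twice continuously differentiable, with both derivatives ultimately monotone;
\item $\sigma^2$ is regularly varying at $0$ with a positive index;
\item the limit $\varphi=\lim_{t\to\infty}\sigma^2(t)/t\in[0,\infty]$ exists.
\end{itemize}
The time in red is treated under the same hypotheses in \cite{DLM}. General path functionals are studied in \cite{DHL} and, for vector-valued processes, in \cite{INS}; both papers prescribe the local behavior of the variance and the correlation. For the supremum of a fixed process with a unique point of maximal variance, the regularity of the variance is relaxed in \cite{KPRH}.

This paper asks which of these hypotheses are needed. Theorem \ref{T1} approximates the law of $\EE_u$ for any horizon, with no smoothness and only a weak bound at zero. Theorem \ref{T2} shows that, for $T=\infty$, the Pickands-type law of $(\RR_\infty(u),\mathcal S_\infty(u))$ holds if and only if a short increment of $X$ near the ruin time is, on average, asymptotically not negatively correlated with the initial increment. Example \ref{EX} shows that the limit in \cite{DL} can fail without this condition. Theorem \ref{T3} keeps, of the three hypotheses listed above, only the monotonicity of the first derivative. We also obtain convergence of all moments, and a finite-time theorem that allows the horizon to grow with $u$.

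Two questions are left open. We do not know whether the correlation condition is necessary for the limit law of $\RR_\infty(u)$ \emph{alone}. Nor do we treat variances that fail the weak bound at zero, are not ultimately concave, and have $\liminf_{t\to\infty}\sigma^2(t)/t=0$.

The proofs use the conditioning argument and the two-block estimate of the double-sum method \cite{Pit}, the shift identity for log-normal processes \cite{KSH,Ha}, the ratio form of Pickands constants due to Dieker and Yakir \cite{DY}, and Berman's link between sojourns and extremes \cite{Be}. Smoothness is avoided by averaging over the position of a window. Necessity comes from a zero--one law, and Ehrhard's inequality replaces compactness when nothing is assumed at zero.

Section 2 states the results and Section 3 proves them. The Appendix contains three general lemmas.

\section{Main results}

The horizon may depend on $u$, provided that it stays bounded away from $0$. We write $\Psi$ for the tail of the $N(0,1)$ law and set
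\[
b(t)=u+ct,\quad m_u(t)=\frac{b(t)}{\sigma(t)},\quad \theta_u(t)=\frac{b(t)}{\sigma^2(t)},\quad p_u(t)=\Psi(m_u(t))\one_{\{0<t\le T\}}.
\]
Let $t_u$ be any minimizer of $m_u$ on $(0,T]$, and put
\[
m=m_u(t_u),\qquad \theta=\theta_u(t_u),\qquad \Delta=\inf\{t>0:\sigma(t)=\sqrt2/\theta\}.
\]
These three quantities depend on $u$. Define $X_u=\theta X/\sqrt2$ and $\eta_u(x)=X_u(\Delta x)$. We use two assumptions.

\smallskip\noindent
\textbf{A1}: $\sigma$ is regularly varying at $\infty$ with index $\alpha\in(0,1)$.

\noindent
\textbf{A2}: Either $\sigma(s)\le C(s/t)^\gamma\sigma(t)$ for some $C,\gamma>0$ and all $0<s\le t\le1$, or $\theta$ stays bounded as $u\to\infty$.

\smallskip
The first alternative is weaker than regular variation at $0$ with a positive index. For $T=\infty$ we have $t_u\sim ut^*$, where $t^*=\alpha/(c(1-\alpha))$, and $\theta\asymp u/\sigma^2(u)$. Thus \textbf{A2} is then automatic if $\alpha>1/2$.

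A family $\A$ of nonempty subsets of $\R$ is \emph{increasing} if it is closed under taking supersets, and \emph{invariant} if it is closed under translations. We consider only families for which the events below are measurable. Examples are the sets of diameter greater than $x$, the sets of (outer) measure greater than $y$, the sets containing an interval of a given length, and intersections of these families. For $f:\R\to[0,\infty)$ let
\[
\Gamma_\A(f)=\int_0^\infty\one_{\{\{f>a\}\in\A\}}\,da .
\]
This functional is monotone, homogeneous of degree one, $1$-Lipschitz in the supremum norm, and at most $\sup f$. For the sets of diameter greater than $x$ it equals
\[
\Gamma_x(f)=\sup_{t-s>x}\min(f(s),f(t)).
\]
For a centered Gaussian process $\eta$ with stationary increments put
\[
Z_\eta=e^{\sqrt2\eta-\Var\eta},\quad \widehat Z_\eta=\frac{Z_\eta}{\int_\R Z_\eta},\quad \HH_\eta=\E\sup\widehat Z_\eta,\quad \HH_\eta(\A)=\E\Gamma_\A(\widehat Z_\eta),\quad G_\eta(\A)=\frac{\HH_\eta(\A)}{\HH_\eta}.
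\]
We write $G_\eta(x)$ in the case of $\Gamma_x$. By Lemma \ref{LB}, $G_\eta(x)$ is the tail of a continuous law on $(0,\infty)$, and it equals the ratio $\HH^\Gamma_\eta(x)/\HH_\eta^\Gamma(0)$ of \cite{DL}.

\begin{theo}\label{T1}
Suppose that \textbf{A1--A2} hold. Then, uniformly over all increasing families $\A$,
\[
\PP(\EE_u\in\A)=\E\Gamma_\A(p_uZ_{X_u})+o(\psi(u)),\qquad u\to\infty.
\]
In particular,
\[
\sup_{x\ge0}\left|\PP(\RR_T(u)>x)-\frac{\E\Gamma_x(p_uZ_{X_u})}{\E\sup p_uZ_{X_u}}\right|\to0 .
\]
Moreover, there are $C,\kappa>0$ such that $\PP(\RR_T(u)>x\Delta)\le Ce^{-x^\kappa}$ for all $x\ge0$ and all large $u$.
\end{theo}

\subsection{Infinite-time horizon}
Let $T=\infty$. Denote by $\pi_u$ the probability measure with density proportional to $p_u$, and let
\[
r(t,s)=\operatorname{Corr}\big(X(s),X(t+s)-X(t)\big)=\frac{\sigma^2(t+s)+\sigma^2(t-s)-2\sigma^2(t)}{2\sigma^2(s)}.
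\]
The following condition takes the place of smoothness.

\smallskip\noindent
\textbf{C}: For every $x>0$, \ $\displaystyle\liminf_{u\to\infty}\int r(t,x\Delta)\,\pi_u(dt)\ge0$.

\begin{theo}\label{T2}
Under \textbf{A1--A2} the following statements are equivalent, with limits taken as $u\to\infty$.
\begin{enumerate}
\item[i)] Condition \textbf{C} holds.
\item[ii)] $\psi(u)\sim\HH_{X_u}\int_0^\infty\Psi(m_u(t))\,dt$.
\item[iii)] $\PP(\RR_\infty(u)>x,\ \mathcal S_\infty(u)>y)-G_{X_u}(\{E:\diam E>x,\ |E|>y\})\to0$ uniformly in $x,y\ge0$.
\item[iv)] $\PP(\EE_u\in\A\mid\EE_u\ne\emptyset)-G_{X_u}(\A)\to0$ uniformly over invariant increasing families $\A$.
\end{enumerate}
\end{theo}

The next theorem assumes nothing at zero beyond continuity of the paths.

\begin{theo}\label{T3}
Suppose that \textbf{A1} holds and that $\sigma^2$ is ultimately convex or ultimately concave. Then statement iv) of Theorem \ref{T2} holds. In particular,
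\[
\lim_{u\to\infty}\sup_{x\ge0}\big|\PP(\RR_\infty(u)>x)-G_{X_u}(x)\big|=0 .
\]
\end{theo}

\begin{remark}\label{RM}
Under \textbf{A1--A2}, condition \textbf{C} holds in each of the following cases.

a) $\liminf r(t,s)\ge0$ as $t\to\infty$ and $s/t\to0$. This includes ultimately convex $\sigma^2$.

b) $\sigma^2(t)=O(t)$, and $\sigma$ is ultimately absolutely continuous with $t\dot\sigma(t)/\sigma(t)\to\alpha$. This includes ultimately concave $\sigma^2$.

c) $\sigma^2(t)\asymp t$ at infinity, and $r(t,s)\to0$ as $t\to\infty$ for each $s>0$. This includes the integral of a stationary process with covariance $e^{-|t|}\cos t$, which \cite{DL} does not cover.
\end{remark}

Let $B_H$ be the standard fractional Brownian motion with Hurst index $H\in(0,1]$.

\begin{korr}\label{CO}
Suppose that \textbf{A1} and \textbf{C} hold and that $\varphi$ exists. If $\varphi=0$, suppose also that $\sigma$ is regularly varying at $0$ with index $\alpha_0\in(0,1]$. Put
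\[
(\Delta',\eta)=\begin{cases}(\Delta,\ B_{\alpha_0}),&\varphi=0,\\ (1,\ \sqrt2cX/\varphi),&0<\varphi<\infty,\\ (\Delta,\ B_\alpha),&\varphi=\infty.\end{cases}
\]
Then $\PP(\RR_\infty(u)>x\Delta')\to G_\eta(x)$ uniformly in $x\ge0$, and all moments of $\RR_\infty(u)/\Delta'$ converge to those of the limit law.
\end{korr}

The hypotheses of \cite{DL} make $\sigma^2$ ultimately convex or concave, so the corollary contains \cite[Theorem 2.1]{DL}. For $0<\varphi<\infty$ we leave time unscaled; up to that time change, our $\eta$ is normalized as in \cite{DLM}. Condition \textbf{C} cannot be dropped, even for $\RR_\infty(u)$ alone.

\begin{example}\label{EX}
Let $\sigma^2(t)=(1+t^2)^\alpha-\cos t$ with $0<\alpha<1/2$. This analytic variance is regularly varying at both ends, with $\alpha_0=1$ and $\varphi=0$. However,
\[
\lim_{u\to\infty}\PP(\RR_\infty(u)>x\Delta)=\exp\Big(-\frac{\alpha+1}{4\alpha+2}\,x^2\Big),\qquad\text{whereas}\quad G_{B_1}(x)=e^{-x^2/4}.
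\]
\end{example}

\subsection{Finite-time horizon}
Let $\dot\sigma$ denote the left derivative. We consider two settings.

\smallskip\noindent
\textbf{B1}: $T<\infty$ is fixed, $\sigma(t)<\sigma(T)$ for $0\le t<T$, and $\dot\sigma(T)\in(0,\infty)$ exists.

\noindent
\textbf{B2}: $T=T_u\to\infty$, $\limsup T_u/u<t^*$, and $\sigma^2$ is ultimately convex or concave.

\smallskip
Put
\[
q_u=m^2\Big(\frac{\dot\sigma(T)}{\sigma(T)}-\frac c{u+cT}\Big),\qquad \mathcal P_\eta^d(x)=\E\Gamma_x\big(e^{-dt}Z_\eta(t)\one_{\{t\ge0\}}\big).
\]

\begin{theo}\label{T4}
Suppose that \textbf{A1--A2} and one of \textbf{B1}, \textbf{B2} hold, and that $q_u\Delta\to d\in[0,\infty]$. If $d<\infty$, suppose also that $\eta_u\to\eta$ in law. Let $x\ge0$.
\begin{enumerate}
\item[i)] If $d=0$, then $\PP(\RR_T(u)>x\Delta)\to G_\eta(x)$.
\item[ii)] If $0<d<\infty$, then $\PP(\RR_T(u)>x\Delta)\to\mathcal P^d_\eta(x)/\mathcal P^d_\eta(0)$.
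\item[iii)] If $d=\infty$, then $\PP(\RR_T(u)>x/q_u)\to e^{-x}$.
\end{enumerate}
\end{theo}

Under \textbf{B1} these are the three regimes of \cite[Theorem 2.2]{DL}. That theorem does not need \textbf{A1}, but it assumes a positive derivative on all of $(0,T]$.

\section{Proofs}

Constants $C$ may change from line to line. They never depend on $u$, on $\A$, or on the position of the sets considered, and all $o(\cdot)$ terms are uniform in the last two. We abbreviate $p=p_u$ and $Z=Z_{X_u}$. We use three classical facts about Gaussian processes; see \cite{Bo,Li}.

\smallskip\noindent
\textbf{G1} (isoperimetry, and the median of a supremum is at most its mean). If $\zeta$ is centered, separable and bounded with $\Var\zeta\le s^2$, then $\PP(\sup\zeta>y)\le\Psi((y-\E\sup\zeta)/s)$ for $y\ge\E\sup\zeta$.

\noindent
\textbf{G2} (Ehrhard \cite{Eh}). If $Y$ is continuous on a compact set, then $y\mapsto\Psi^{-1}(\PP(\sup Y>y))$ is concave.

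\noindent
\textbf{G3} (Cameron--Martin). If $N\sim N(0,1)$ is jointly Gaussian with $X$ and $k=\Cov(X(\cdot),N)$, then $\E F(X+yk)=\E(F(X)e^{yN-y^2/2})$ for $F\ge0$. A measurable functional that is a.s.\ unchanged by each such shift is a.s.\ constant.

\smallskip
Fix $0<\gamma<\alpha<\beta<1$, with $\gamma$ no larger than the exponent in \textbf{A2}. Since $\sigma$ is subadditive and unbounded, it is positive away from $0$, and $\sigma(s)\ge s/C$ on $[0,1]$. For $1\le s\le t$,
\begin{equation}\label{pot}
C^{-1}(t/s)^\gamma\le\frac{\sigma(t)}{\sigma(s)}\le C(t/s)^\beta,\qquad \E\sup_{[0,t]}|X|\le C\sigma(t).
\end{equation}
The first part is Potter's bound \cite{BGT}. For the second, apply Dudley's bound to the values at the integers; the oscillations within unit intervals add only $O(\sqrt{\log(1+t)})$.

Under \textbf{A2}, the first and the last inequality of \eqref{pot} also hold for $\Delta\le s\le t$. Moreover, the processes $\eta_u$ are tight in $C(\R)$, they satisfy the hypotheses of Lemma \ref{LB} with common constants, and $\liminf_u\Var\eta_u(x)>0$ for $x\neq0$. Under the first alternative this follows from Dudley's bound. Under the second, $\Delta\ge1/C$ and the splitting at the integers applies again.

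\subsection{Arbitrary horizon}
Let $I_i=[i\Delta,(i+1)\Delta)$, $\xi=X/b$ and $J=\{t\in(0,T]:m_u(t)\le m+\sqrt m\}$.

\begin{lem}\label{L1}
Under \textbf{A1} we have $u^{1-\beta}/C\le m\le Cu$, $J\subset[0,Cu]$ and $\diam J=o(u)$. Uniformly in $s,t\in J$,
\[
b(t)\sim b(t_u),\qquad\theta_u(t)\sim\theta,\qquad|t-s|=o(m\sigma(t-s)).
\]
Furthermore,
\begin{equation}\label{out}
\PP(\EE_u\cap\{m_u>y\}\ne\emptyset)\le\Psi(y(1-C/m)),\qquad y\ge m,
\end{equation}
so that $\PP(\EE_u\not\subset J)\le\Psi(m)e^{-m}$ for large $u$. If \textbf{A2} also holds, then $\Delta\ge u^{-C}$, $\theta\Delta=o(m)$ and
\begin{equation}\label{outp}
\sum_i\sup\{p(t):t\in I_i,\ m_u(t)>m+\sqrt m/2\}\le\Psi(m)e^{-m}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pot}, $m\asymp u/\sigma(u\wedge T)$ and
\begin{equation}\label{far}
m_u(t)\ge m(t/u)^{1-\beta}/C,\qquad u\le t\le T.
\end{equation}
Pass to a subsequence with $T/u\to\tau\in[0,\infty]$. If $\tau=0$, then $J\subset[0,o(u)]$. Otherwise $m_u(uy)\sigma(u)/u\to(1+cy)y^{-\alpha}$ locally uniformly, and \eqref{pot} excludes $y$ near $0$ and $\infty$. Hence $J/u$ shrinks to $\min(\tau,t^*)$. This gives the claims on $J$, on $b$ and on $\theta_u=m_u^2/b$.

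Let $h=|t-s|$ and $t_+=\max J$. If $h\le1$, then $h/\sigma(h)\le C$. Otherwise
\[
h/\sigma(h)\le Ch^{1-\beta}t_+^\beta/\sigma(t_+)\le C(h/u)^{1-\beta}m=o(m).
\]
Summing \eqref{pot} over $[0,u\wedge T]$ and the dyadic intervals beyond $u$ gives $\E\sup_{[0,T]}\xi\le C/m$. Since $\Var\xi=m_u^{-2}$, \textbf{G1} yields \eqref{out}.

Now assume \textbf{A2}. As $\theta\le Cu$, we have $\Delta\ge u^{-C}$. Each term in \eqref{outp} is at most $\Psi(m)e^{-m^{3/2}/2}$. There are polynomially many blocks in $[0,u^2]$, and \eqref{far} controls the others. If $\Delta\le1$, then $\theta\Delta=\sqrt2\Delta/\sigma(\Delta)\le C$. If $\Delta>1$, then $m/\sqrt2=\sigma(t_u)/\sigma(\Delta)\le C(t_u/\Delta)^\beta$. Since $\theta=m^2/b(t_u)$, this gives $\theta\Delta/m\le Cm^{1-1/\beta}\to0$.
\end{proof}

\begin{lem}\label{L2}
Assume \textbf{A1}. Let $A,B\subset J$ have diameter at most $\delta$, and suppose that $w:=\theta(\E\sup_{[0,\delta]}|X|+\delta/m)=o(m^2)$. Then
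\[
\PP(\EE_u\cap A\ne\emptyset,\ \EE_u\cap B\ne\emptyset)\le C\sup_{A\cup B}p\cdot\exp\Big(Cw-\theta^2\inf_{s\in A,\,t\in B}\sigma^2(t-s)/C\Big).
\]
\end{lem}

\begin{proof}
The event implies $\sup_{A\times B}\zeta>1$, where $\zeta(s,t)=(\xi(s)+\xi(t))/2$. Write
\[
\xi(t)-\xi(s)=\frac{X(t)-X(s)}{b(t)}-\frac{c(t-s)}{b(t)}\,\xi(s).
\]
By Lemma \ref{L1} this gives $\E\sup\zeta\le Cw/m^2$ and $\Var(\xi(t)-\xi(s))\ge\sigma^2(t-s)/(2b^2(t_u))$. With $\bar m=\inf_{A\cup B}m_u$ we have $\Var\zeta\le\bar m^{-2}-\Var(\xi(t)-\xi(s))/4$. Hence $1/\Var\zeta\ge\bar m^2+\theta^2\sigma^2(t-s)/C$. Now apply \textbf{G1}.
\end{proof}

Assume \textbf{A2} and fix $K$; until the end of Lemma \ref{L3} constants may depend on $K$. Let $s,t>0$ lie within $K\Delta$ of each other and of $J$. Put $D=(m_u^2(s)-m_u^2(t))/2$ and $\epsilon=\theta_u(t)\sigma(s)-m_u(s)$. Completing the square gives
\begin{equation}\label{sq}
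\frac{\theta_u^2(t)}2\big(\sigma^2(s)-\sigma^2(t)\big)-c\theta_u(t)(s-t)=-D+\frac{\epsilon^2}2,\qquad \epsilon=\frac{c\theta_u(t)(s-t)-2D}{m_u(s)}.
\end{equation}
Since $|\sigma(s)-\sigma(t)|\le\sigma(s-t)\le C/\theta$ and $\theta\Delta=o(m)$,
\begin{equation}\label{eps}
|m_u(s)-m_u(t)|+|\epsilon|\le C\big(\theta\sigma(s-t)+\theta|s-t|/m\big)\le C,\qquad|\epsilon|\le o(1)+C|D|/m .
\end{equation}

\begin{lem}\label{L3}
Assume \textbf{A1--A2}. If $I\subset J$ is compact and $\diam I\le K\Delta$, then
\[
\PP(\EE_u\cap I\in\A)=\E\Gamma_\A(pZ\one_I)+o(\sup\nolimits_Ip).
\]
\end{lem}

\begin{proof}
Let $t$ minimize $m_u$ on $I$. Put $m_0=m_u(t)$, $\theta_0=\theta_u(t)$ and $N=X(t)/\sigma(t)$. For $s\in I$ we have $0\le D\le Cm$. Let $\rho(s)=\Cov(X(s),X(t))/\sigma^2(t)=1+O(1/m)$ and
\[
U(s)=\frac{\theta_0}{\rho(s)}\big(X(s)-\rho(s)X(t)+\rho(s)b(t)-b(s)\big),\qquad z=\theta_0(b(t)-X(t)).
\]
Then $\EE_u\cap I=\{s\in I:U(s)>z\}$. The variable $z$ is independent of $U$ and has density $(1+o(1))p(t)e^{z-z^2/(2m_0^2)}$, where the $o(1)$ does not depend on $z$. By \eqref{sq},
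\begin{align*}
\rho U&=\theta_0(X(s)-X(t))-\tfrac12\theta_0^2\sigma^2(s-t)-D+\tfrac12\epsilon^2-m_0(\rho-1)N,\\
m_0^2(\rho-1)&=-\tfrac12\theta_0^2\sigma^2(s-t)-D+\tfrac12\epsilon^2+c\theta_0(s-t).
\end{align*}
Let $W(s)=\theta(X(s)-X(t))-\theta^2\sigma^2(s-t)/2$ and $\Xi=1+|N|+\theta\sup_I|X-X(t)|$. Every exponential moment of $\Xi$ is bounded in $u$. By \eqref{eps},
\[
|U-W+D|\le C\,\Xi\min\big(1,\ o(1)(1+D)\big).
\]
Since $(1+D)e^{-D}\le1$, it follows that $\E\sup_I|e^U-e^{W-D}|\to0$. Also $\sup U\le C\Xi$, so dropping the factor $e^{-z^2/(2m_0^2)}$ costs $O(p(t)/m^2)$. Therefore
\[
\PP(\EE_u\cap I\in\A)=p(t)\big(\E\Gamma_\A(e^{W-D}\one_I)+o(1)\big).
\]
Finally, $p(t)e^{-D}\sim p(s)$ uniformly on $I$, and $e^W$ has the law of $Z(\cdot-t)$. The claim follows from \eqref{tilt}.
\end{proof}

\proofof{Theorem \ref{T1}}
By \eqref{tilt}, $\E\sup_{I_i}Z=\E\sup_{I_0}Z\le C$. By Lemma \ref{L1} we may therefore replace $\EE_u$ by $\EE_u\cap J$ and $p$ by $p\one_J$, at a cost of $O(\psi(u)e^{-m})$.

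Let $a_i=\sup_{I_i}p\one_J$ and $\Sigma=\sum_ia_i$. By Lemma \ref{L2} with $\delta=\Delta$, the law of $\EE_u\cap J$ satisfies the hypothesis of Lemma \ref{LA}. By Lemma \ref{LC}, so does the image of $da\times\PP$ under the map to $\{p\one_JZ>a\}$. This image measure gives mass $\E\Gamma_\A(p\one_JZ)$ to $\A$. Part c) of Lemma \ref{LA} shows that $\psi(u)\ge\Sigma/C$.

Apply part b) with $S=K\Delta$ to both measures, and compare the windows by Lemma \ref{L3}. We get
\[
|\PP(\EE_u\cap J\in\A)-\E\Gamma_\A(p\one_JZ)|\le\frac{C\Sigma}K+\frac{o(1)}S\int\sup_{[t,t+S]}p\one_J\,dt=\frac{C\Sigma}K+o(\Sigma),
\]
with $C$ independent of $K$. Letting $u\to\infty$ and then $K\to\infty$ proves the approximation.

Part a) gives $\PP(\RR_T(u)>x\Delta)\le Ce^{-x^{2\gamma}/C}+e^{-m}$. If $x\Delta\le u^2$, then $x\le u^C$, so $m\ge x^\kappa$ for a small $\kappa$. If $x\Delta>u^2$, the event forces $\EE_u$ to meet $[x\Delta,\infty)$. By \eqref{out} and \eqref{far}, this has probability at most $\Psi(m+(x\Delta)^{(1-\beta)/2})$, and here $x\le(x\Delta)^C$. The tail bound follows.
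\QED

\subsection{Infinite-time horizon}
Let $\bt$ have law $\pi_u$ and be independent of $X$. Put $L_u(x)=p(\bt+x\Delta)/p(\bt)$.

\begin{lem}\label{L4}
Assume \textbf{A1--A2}. Then $\pi_u(J)\to1$ and
\begin{equation}\label{sum}
\Delta\sum_i\sup_{I_i}p\le C\int p .
\end{equation}
Every sequence $u\to\infty$ has a subsequence along which $(L_u,\eta_u)\to(e^\ell,\eta)$ in law. Here $\ell$ is continuous and independent of $\eta$, $\ell(0)=0$, $\E e^{\ell(x)}=1$, and the following hold.

a) $2\Var\eta(x)\,r(\bt+y\Delta,x\Delta)\to\ell(y+x)+\ell(y-x)-2\ell(y)$ in law, for $x>0$ and $y\in\R$.

b) Uniformly over invariant increasing families $\A$,
\[
\frac{\Delta\,\PP(\EE_u/\Delta\in\A)}{\int p}\to\E\Gamma_\A(e^\ell\widehat Z_\eta),\qquad\HH_{\eta_u}(\A)\to\HH_\eta(\A).
\]
\end{lem}

\begin{proof}
Add the identities \eqref{sq} for the points $t\pm s$. For $t$ within $K\Delta$ of $J$ and $0<s\le K\Delta$ this gives
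\begin{equation}\label{sec}
-\tfrac12\big(m_u^2(t+s)+m_u^2(t-s)-2m_u^2(t)\big)=\theta_u^2(t)\sigma^2(s)r(t,s)-\tfrac12(\epsilon_+^2+\epsilon_-^2).
\end{equation}
By \eqref{eps}, the right side is at most $C(\theta\sigma(s)+\theta s/m)^2$ in absolute value. In particular $p(t)\le C(p(t+s)+p(t-s))$ for $t\in J$ and $s\le\Delta$. Integrating over $s$ and using \eqref{outp} gives \eqref{sum} and $\pi_u(J)\to1$. It also follows that $\E\sup_{[j,j+1]}L_u\le C$ for all $j$.

\step{Tightness and uniform integrability}
On $\{\bt\in J\}$, locally uniformly in $x$,
\[
\log L_u(x)=\ell_u(x)+o(1),\qquad \ell_u(x):=\tfrac12\big(m_u^2(\bt)-m_u^2(\bt+x\Delta)\big).
\]
We have $\E L_u(x)\to1$, and $L_u(x)L_u(-x)\ge1/C$ on $\{\bt\in J\}$. So $\ell_u(x)$ is tight. A change of variables gives $\E(L_u(x);L_u(x)>a)\le\PP(L_u(-x)<1/a)$, so $L_u(x)$ is asymptotically uniformly integrable.

If all second differences of a continuous function on an interval are bounded by $w$, then the function is within $w$ of its chord. To see this, take the second difference that is centered at a point of largest deviation and reaches the nearer endpoint. Applied on a fine grid, together with \eqref{sec}, this shows that $\ell_u$ is tight in $C(\R)$. It also gives $\sup_{[j,j+1]}L_u\le C_j(L_u(j)+L_u(j+1))$ on $\{\bt\in J\}$. On the complementary event this supremum has expectation $o(1)$, by \eqref{eps} and \eqref{outp}. Hence it is asymptotically uniformly integrable too.

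\step{The limit}
Choose a convergent subsequence. Then $\E e^{\ell(x)}=1$. The terms $\epsilon_\pm$ in \eqref{sec} tend to $0$ in probability, by \eqref{eps} and the tightness of $\ell_u$. This proves a).

By Skorokhod's representation we may assume that $\E\sup_{[j,j+1]}|L_u-e^\ell|\to0$ for every $j$. Take, independently, the coupling of Lemma \ref{LB} c). Summing over $j$ gives $\E\sup|L_u\widehat Z_{\eta_u}-e^\ell\widehat Z_\eta|\to0$. By \eqref{palm},
\[
\Delta\,\E\Gamma_{\Delta\A}(pZ)=\E\Gamma_\A(L_u\widehat Z_{\eta_u})\int p .
\]
Now Theorem \ref{T1} gives b).
\end{proof}

\proofof{Theorem \ref{T2}}
Along a subsequence as in Lemma \ref{L4}, part a) and Jensen's inequality give
\[
2\Var\eta(x)\lim\int r(t,x\Delta)\pi_u(dt)=\E\ell(x)+\E\ell(-x)\le0 .
\]
Equality holds if and only if $\ell(x)=\ell(-x)=0$ a.s. So \textbf{C} holds if and only if $\ell\equiv0$ for every such subsequence. Since $\HH_{\eta_u}(\A)=\Delta\HH_{X_u}(\Delta\A)$, part b) shows that i) implies ii) and iv). Clearly iv) implies iii).

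\step{iii) implies ii)}
By Fubini's theorem, $\E\mathcal S_\infty(u)=\int p/\psi(u)$ and
\[
\int_0^\infty G_{X_u}(\{E:|E|>y\})\,dy=1/\HH_{X_u}\asymp\Delta .
\]
On the scale $\Delta$, both tails in iii) are dominated by a fixed integrable function, by Theorem \ref{T1} and Lemma \ref{LB} a). Take $x=0$ and integrate over $y$ to get ii).

\step{ii) implies i)}
By ii) and Lemma \ref{L4} b), $\E\sup e^\ell\widehat Z_\eta=\HH_\eta$. Let $W=\log Z_\eta$, and let $\chi(W)$ be its leftmost maximizer. By independence, $\E(e^{\ell(\chi)}\widehat Z_\eta(\chi))=\HH_\eta$ as well. Hence $\chi(W)$ a.s.\ maximizes $W+\ell$.

Fix a realization of $\ell$ for which this holds for almost every $W$. Let $k$ belong to the Cameron--Martin space of $W$. Almost surely, for almost every $y\in\R$, the point $\chi(W+yk)$ maximizes both $W+yk$ and $W+yk+\ell$. Thus the finite convex functions
\[
y\mapsto\sup(W+yk),\qquad y\mapsto\sup(W+yk+\ell)
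\]
have the common subgradient $k(\chi(W+yk))$ almost everywhere, and so they differ by a constant. By \textbf{G3}, the variable $\ell(\chi)=\sup(W+\ell)-\sup W$ is a.s.\ constant.

By \eqref{tilt}, $\PP(\chi+x\in B)=\E(Z_\eta(x);\chi\in B)$ for all $x$ and all Borel sets $B$. So the law of $\chi$ has full support. Since $\ell$ is continuous and $\ell(0)=0$, we get $\ell\equiv0$.
\QED

\proofof{Remark \ref{RM} and Corollary \ref{CO}}
Recall that $\pi_u(J)\to1$, that $t\sim ut^*$ on $J$, and that $\Delta=o(u)$. This proves a).

In case b), $\Delta$ is bounded, so $\theta\Delta\le C$. For $t\in J$ and $s=x\Delta$ we have $\sigma^2(s)r(t,s)=o(s\sigma^2(u)/u)=o(s/\theta)$. Hence $r(t,s)=o(\theta\Delta)=o(1)$. A concave $\sigma^2$ satisfies b) by the monotone density theorem \cite{BGT}.

In case c), $\Delta\asymp1$, and the functions $r(t,\cdot)$ are equicontinuous on compact subsets of $(0,\infty)$.

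In the corollary \textbf{A2} holds, and $X_u(\Delta'\cdot)\to\eta$ in law. For $0<\varphi<\infty$ this is because $\theta\to2c/\varphi$. Apply Theorem \ref{T2} and Lemma \ref{LB} c). The moments converge by the tail bound in Theorem \ref{T1}.
\QED

\proofof{Example \ref{EX}}
The function $\sigma^2$ is the sum of the variograms $(1+t^2)^\alpha-1$ and $1-\cos t$. We have $\sigma^2(s)\sim(\alpha+\frac12)s^2$ at $0$, so $\Delta\asymp1/\theta\to0$ and $\eta=B_1$.

Fix $\delta>0$. Suppose that $t\in J$ and $\cos t>-1+\delta$, and let $t'$ be the nearest odd multiple of $\pi$. Then $m_u^2(t)-m_u^2(t')\ge\delta\theta^2/2$ for large $u$. By \eqref{sum}, it follows that $\cos\bt\to-1$ in probability. Hence $r(\bt+y\Delta,x\Delta)\to-1/(2\alpha+1)$ in probability.

By Lemma \ref{L4} a), $\ell(x)$ is a linear function minus $x^2/(2\alpha+1)$. So $\ell+\log Z_{B_1}$ is a parabola with leading coefficient $-a$, where $a=(2\alpha+2)/(2\alpha+1)$. For such a parabola $f$ we have $\Gamma_x(e^f)=e^{-ax^2/4}\sup e^f$. Lemma \ref{L4} b) gives the limit, and the case $a=1$ gives $G_{B_1}$.
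\QED

\proofof{Theorem \ref{T3}}
If $\sigma^2$ is ultimately convex, then $\theta$ is bounded, and Theorem \ref{T2} applies by Remark \ref{RM} a). So let $v=\sigma^2$ be ultimately concave. Then $\theta\ge1/C$ and $\dot v(t)\sim2\alpha v(t)/t$.

Put $s_u=\sigma(t_u)$, $S=u^{\alpha/2}$ and $Y=X-b$. Let $J'\supset J+[-S,S]$ be an interval centered at $t_u$, with $s_u\ll|J'|\ll u$. Define
\[
\mu(t)=\sigma(t)(\theta-\theta_u(t)),\qquad g(t)=\tfrac12\theta^2v(t)-\theta b(t)=\tfrac12\big(\mu^2(t)-m_u^2(t)\big),
\]
so that $e^{\theta Y}=e^gZ$. Uniformly on $J'+[0,S]$ we have $\theta_u\dot v\to2c$, and hence
\begin{equation}\label{gmu}
\dot g=o(\theta),\qquad\mu(t)\sim c(t-t_u)/s_u .
\end{equation}
Also, $g$ is concave there and $g\le g(t_u)+\mu^2/2$. So $t_u$ maximizes $g$.

For $t\in J'$ let $I=[t,t+S]$ and
\[
P_t(\A)=\PP(\EE_u\cap I\in\A),\qquad Q_t(\A)=\E\Gamma_\A(e^{\theta Y}\one_I).
\]
We omit $\A$ when it consists of all nonempty sets.

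\step{Reduction to windows}
Apply Lemma \ref{L2} to pairs of unit blocks, for which $w\le C\theta$. Together with Lemma \ref{L1}, it shows that $\EE_u\subset J$ and $\diam\EE_u\le\sqrt S$ outside an event of probability
\[
\Psi(m)\big(e^{-m}+Cu^2e^{C\theta-\theta^2\sigma^2(\sqrt S)/C}\big)=o(\psi(u)/u).
\]
By \eqref{win}, therefore,
\begin{equation}\label{red}
\PP(\EE_u\in\A)=\frac1S\int_{J'}P_t(\A)\,dt+o(\psi(u)).
\end{equation}

\step{The law of the supremum on a window}
Let $M=\sup_IY$, $\bar s=\sup_I\sigma$, $\bar m=b(t)/\bar s$ and $\Upsilon(y)=\Psi^{-1}(\PP(M>\bar sy))$. Put $\delta=(\E\sup_IX+cS)/\bar s$, which tends to $0$. By \textbf{G1} and the lower bound from a single point,
\[
|\Upsilon(y)-y-\bar m|\le\delta,\qquad y\ge\delta-\bar m .
\]
By \textbf{G2}, $\Upsilon(y)-y$ is concave. Being bounded on this half-line, it has slope in $[0,C\delta/m]$ for $y\ge-3m/4$. In this range the derivative of $-\log\Psi(\Upsilon(y))$ is therefore $\bar m+y+o(1+|y|)$. Since $mS/u\to0$, we have $\theta\bar s-\bar m=\mu+o(1)$, where $\mu=\mu(t)$. Thus
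\begin{equation}\label{ehr}
e^{\theta\bar sy}\,\PP(M>\bar sy)=P_t\exp\big(\mu y-y^2/2+o(|y|+y^2)\big),\qquad y\ge-3m/4 .
\end{equation}
Now $Q_t=\theta\bar s\int e^{\theta\bar sy}\PP(M>\bar sy)\,dy$. Integrating only over $|y|\le1$ gives
\begin{equation}\label{up}
mP_t\le Ce^{-|\mu(t)|/2}Q_t,\qquad t\in J'.
\end{equation}
The range $y<-3m/4$ contributes $e^{-(3/4+o(1))m^2}=o(P_t)$ to $Q_t$. So, for bounded $\mu$, the range $|y|>L$ is negligible as $L\to\infty$.

\step{General families}
We show that, uniformly for bounded $\mu(t)$,
\begin{equation}\label{lev}
Q_t(\A)=\sqrt{2\pi}\,m\,e^{\mu^2/2}\big(P_t(\A)+o(P_t)\big).
\end{equation}
Let $X_1$ be the component of $X$ with frequencies at most $u^{-1}\log u$; see the Appendix. Put $s_1^2=\Var X_1(t)$, $N=X_1(t)/s_1$ and $k=\Cov(X(\cdot),N)$. By \eqref{spec}, $s_1\sim s_u$ and
\[
\sup_I|k-s_1|\le CS\,\sigma(u)u^{-1}\log u=o(1/\theta).
\]
Let $F_\A(a)=\PP(\{Y>a\}\cap I\in\A)$. By \textbf{G3}, for bounded $y$,
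\begin{equation}\label{cm}
F_\A\big(ys_1+o(1/\theta)\big)\le\E\big(e^{-yN-y^2/2};\,\EE_u\cap I\in\A\big)\le F_\A\big(ys_1-o(1/\theta)\big).
\end{equation}
Take first the family of all nonempty sets. Then \eqref{ehr} shows that $N'=N-\theta s_1+\mu$ satisfies $\E(e^{-yN'}\mid M>0)\to1$, locally uniformly in $y$. Expanding the square gives $\E((e^{-yN'}-1)^2\mid M>0)\to0$. Inserting this into \eqref{cm} for a general $\A$, we obtain
\[
e^{\theta s_1y}F_\A(ys_1)=e^{\mu y-y^2/2}\big(P_t(\A)+o(P_t)\big)
\]
for bounded $y$. Integrate over $y$, bounding the tails by those for the supremum. This proves \eqref{lev}.

\step{Evaluation of $Q_t(\A)$}
Use blocks of length $1/\theta$, and put $H=\E\sup_{[0,1/\theta]}Z$, which need not be bounded. Let $f=e^g\one_I$. By Lemma \ref{LC}, Lemma \ref{LA} applies to the image of $da\times\PP$ under the map to $\{fZ>a\}$. The weight of a block is $H$ times the supremum of $f$ on it.

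By \eqref{gmu}, $f$ changes by a factor $1+o(1)$ on each window of length $K/\theta$ inside $I$, and $\sup f=o(\theta\int f)$. The latter makes the windows that contain an endpoint of $I$ negligible. So Lemma \ref{LA} b) and \eqref{tilt} give
\[
Q_t(\A)=\Big(\frac\theta K\,\E\Gamma_\A(Z\one_{[0,K/\theta]})+O(\theta H/K)+o(\theta H)\Big)\int f .
\]
Repeat this with $f=\one_{[0,L)}$ and let $L\to\infty$ for fixed $u$. By Lemma \ref{LB} b), the first term in the bracket equals $\HH_{X_u}(\A)+O(\theta H/K)$. By Lemma \ref{LA} c), $\HH_{X_u}\ge\theta H/C$. Since $K$ is arbitrary,
\begin{equation}\label{Q}
Q_t(\A)=\big(G_{X_u}(\A)+o(1)\big)\HH_{X_u}\int_t^{t+S}e^g,\qquad t\in J'.
\end{equation}

\step{Conclusion}
The function $e^g$ is unimodal with mode $t_u$, and $S=o(s_u)$. Hence \eqref{gmu}, \eqref{up}, \eqref{lev} and \eqref{Q} imply
\[
\int_{t\in J',\,|t-t_u|>Ks_u}P_t\,dt\le Ce^{-K/C}\int_{|t-t_u|\le s_u}P_t\,dt .
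\]
For $|t-t_u|\le Ks_u$, \eqref{lev} and \eqref{Q} give $P_t(\A)=(G_{X_u}(\A)+o(1))P_t$. Insert this into \eqref{red} and let $K\to\infty$.
\QED

\subsection{Finite-time horizon}

\proofof{Theorem \ref{T4}}
In both settings $q_u\asymp m^2/T$, and $J\subset[T-y_u,T]$ for some $y_u=o(T)$, which we may take to be at least $Tm^{-1/4}$. Uniformly on this interval,
\[
\log p(t)-\log p(T)=-(1+o(1))q_u(T-t).
\]
Under \textbf{B1} this follows from the definition of $\dot\sigma(T)$, and under \textbf{B2} from the monotone density theorem. Outside the interval, $p$ is negligible by \eqref{outp}. So is $p(T)e^{-q_u(T-t)/2}$ for $t<T-y_u$, by a geometric sum over blocks.

Fix a small $\delta>0$. By Theorem \ref{T1}, \eqref{tilt} and time reversal,
\[
p(T)\,\mathcal P^{(1+\delta)q_u\Delta}_{\eta_u}(x)-o(\psi(u))\le\PP(\diam\EE_u>x\Delta)\le p(T)\,\mathcal P^{(1-\delta)q_u\Delta}_{\eta_u}(x)+o(\psi(u)),
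\]
uniformly in $x\ge0$. Write $d_u=(1\pm\delta)q_u\Delta$.

\step{Case i)}
By \eqref{palm}, $d_u\mathcal P^{d_u}_{\eta_u}(x)=\E\Gamma_x(L\widehat Z_{\eta_u})$. Here $L(s)=e^{-d_us}\one_{\{d_us\ge-\zeta\}}$, with $\zeta$ an independent unit exponential variable. The quantities $\E\sup_{[j,j+1]}|L-1|$ are bounded, and they tend to $0$ for each $j$. By Lemma \ref{LB}, $d_u\mathcal P^{d_u}_{\eta_u}(x)\to\HH_\eta G_\eta(x)$.

\step{Case ii)}
We have $\E\sup_{[j,j+1]}Z_{\eta_u}\le C$ for all $j$, so the part $t>L$ contributes $O(e^{-dL/2})$. Hence $\mathcal P^{d_u}_{\eta_u}(x)\to\mathcal P_\eta^{(1\pm\delta)d}(x)$. The limit is continuous in $\delta$ by dominated convergence.

\step{Case iii)}
By tightness of $\eta_u$, $Z_{\eta_u}(\cdot/d_u)\to1$ locally uniformly in mean. With the same domination as in case ii), $\mathcal P^{d_u}_{\eta_u}(y/d_u)\to\Gamma_y(e^{-t}\one_{\{t\ge0\}})=e^{-y}$ for $y\ge0$.

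\smallskip
In each case, divide by the estimate for $x=0$ and let $\delta\to0$.
\QED

\appendix
\section{Windows and log-normal processes}

\begin{lem}\label{LA}
Let $\mathbb M$ be a measure on subsets $E$ of $\R$, and let $I_i=[i\delta,(i+1)\delta)$. Suppose that $a_i\ge0$, $\Sigma=\sum a_i<\infty$ and
\[
\mathbb M(E\cap I_i\ne\emptyset,\ E\cap I_j\ne\emptyset)\le C_0(a_i+a_j)e^{-|i-j|^\kappa/C_0}\quad\text{for all }i,j.
\]
Then, with $C$ depending only on $C_0$ and $\kappa$:

a) $\mathbb M(\diam E>x\delta)\le C\Sigma e^{-x^\kappa/C}$ for $x\ge0$.

b) $\big|\mathbb M(\A)-S^{-1}\int\mathbb M(E\cap[t,t+S]\in\A)\,dt\big|\le C\Sigma\delta/S$ for $S>0$ and increasing $\A$.

c) If $\mathbb M(E\cap I_i\ne\emptyset)\ge a_i$ for all $i$, then $\mathbb M(E\ne\emptyset)\ge\Sigma/C$.
\end{lem}

\begin{proof}
For a), sum over the pairs with $|i-j|\ge x-1$. If $E\notin\A$, no subset of $E$ is in $\A$. If $E\in\A$, the positions $t$ for which the window contains $E$ have measure at least $S-\diam E$. Those for which it meets $E$ have measure at most $S+\diam E$. Hence
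\begin{equation}\label{win}
\Big|\one_{\{E\in\A\}}-\frac1S\int\one_{\{E\cap[t,t+S]\in\A\}}\,dt\Big|\le\frac{\diam E}S\one_{\{E\ne\emptyset\}},
\end{equation}
and b) follows from a). For c), the number $n$ of blocks that meet $E$ satisfies $\int n\,d\mathbb M\ge\Sigma$ and $\int n^2\,d\mathbb M\le C\Sigma$. Apply the Cauchy--Schwarz inequality.
\end{proof}

Let $\eta$ be a centered Gaussian process with stationary increments, continuous paths and $\eta(0)=0$. By \textbf{G3}, for nonnegative functionals $F_0$ and $F_1$ that are homogeneous of degree $0$ and $1$ respectively,
\begin{equation}\label{tilt}
\E\big(Z_\eta(t)F_0(Z_\eta)\big)=\E F_0(Z_\eta(\cdot-t)),\qquad\E F_1(Z_\eta)=\E F_1(Z_\eta(\cdot-t));
\end{equation}
see \cite{KSH,Ha}.

\begin{lem}\label{LB}
Suppose that $\E\sup_{[0,1]}|\eta|\le C_0$ and $\Var\eta(x)\ge x^\kappa/C_0$ for $x\ge1$.

a) $\E\sup_{[j,j+1]}\widehat Z_\eta\le Ce^{-|j|^\kappa/C}$, with $C$ depending only on $C_0$ and $\kappa$.

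b) For invariant increasing $\A$ and bounded measurable $f\ge0$,
\begin{equation}\label{palm}
\E\Gamma_\A(fZ_\eta)=\int\E\Gamma_\A\big(f(t+\cdot)\widehat Z_\eta\big)\,dt .
\end{equation}
In particular, $\HH_\eta(\A)=\lim_{S\to\infty}S^{-1}\E\Gamma_\A(Z_\eta\one_{[0,S]})$.

c) If the $\eta_n$ satisfy the hypotheses with common constants and $\eta_n\to\eta$ in law in $C(\R)$, then there is a coupling with $\sum_j\E\sup_{[j,j+1]}|\widehat Z_{\eta_n}-\widehat Z_\eta|\to0$.
\end{lem}

\begin{proof}
Let $O_j$ be the oscillation of $\log Z_\eta$ on $[j,j+1]$. It is at most $\sqrt2$ times the oscillation of $\eta$ there, plus $C(1+\sqrt{\Var\eta(j)})$. Since $\int Z_\eta\ge\max(e^{-O_0},Z_\eta(j)e^{-O_j})$, both $\widehat Z_\eta$ and $\sqrt{Z_\eta}$ are bounded on $[j,j+1]$ by $\sqrt{Z_\eta(j)}\,e^{(O_0+3O_j)/2}$. Now H\"older's inequality and $\E Z_\eta(j)^{3/4}=e^{-3\Var\eta(j)/16}$ give the bound in a) for both functions. In particular, $Z_\eta$ is a.s.\ integrable and vanishes at infinity.

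For \eqref{palm}, multiply $\Gamma_\A(fZ_\eta)$ by $1=\int\widehat Z_\eta(t)\,dt$ and apply \eqref{tilt}. The limit formula follows from a) by dominated convergence.

For c), use Skorokhod's representation. The bound for $\sqrt{Z_{\eta_n}}$ gives $\int Z_{\eta_n}\to\int Z_\eta$ in probability. The inequality $\sup_{[j,j+1]}\widehat Z_{\eta_n}\le e^{O_j}$ gives uniform integrability for each $j$, and a) dominates the sum.
\end{proof}

The constant $\HH^\Gamma_\eta(x)$ of \cite{DL} is defined by the limit in b), except that the later of the two times ranges up to $2S$. This changes the expectation by at most
\[
\E\min\big(\sup\nolimits_{[0,S]}Z_\eta,\ \sup\nolimits_{[S,2S]}Z_\eta\big)=2\E\sup\nolimits_{[0,S]}Z_\eta-\E\sup\nolimits_{[0,2S]}Z_\eta=o(S).
\]
So $\HH^\Gamma_\eta(x)=\HH_\eta G_\eta(x)$. By dominated convergence, $G_\eta$ is continuous, $G_\eta(0)=1$ and $G_\eta(\infty)=0$.

Finally, under \textbf{A1} there is a spectral measure $\nu$ with $\sigma^2(t)=\int_{(0,\infty)}(1-\cos\lambda t)\,\nu(d\lambda)$. Cutting $\nu$ at any frequency splits $X$ into two independent components, of which the low-frequency one is smooth. Put $V(x)=x^2\int_{(0,1/x]}\lambda^2\nu(d\lambda)$. From $1-\cos y\asymp y^2$ on $[0,1]$, and by averaging $\sigma^2$ over $[0,x]$, we get
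\begin{equation}\label{spec}
V(x)\le C\sigma^2(x),\qquad\nu((1/x,\infty))\le C\sup_{[0,x]}\sigma^2 .
\end{equation}

\begin{lem}\label{LC}
Assume \textbf{A1}. Let either $\delta=\Delta$ with \textbf{A2} in force, or $\delta=1/\theta$ with $\theta$ bounded away from $0$. Put $I_i=[i\delta,(i+1)\delta)$ and $H=\E\sup_{I_0}Z_{X_u}$. Then
\[
\E\min\big(\sup\nolimits_{I_i}Z_{X_u},\ \sup\nolimits_{I_j}Z_{X_u}\big)\le CHe^{-|i-j|^{2\gamma}/C}.
\]
\end{lem}

\begin{proof}
By \eqref{tilt} we may assume that $i=0$ and $j\ge2$. Let $x=(j+1)\delta$. Let $N$ be the derivative at $0$ of the component of $X$ with frequencies at most $1/x$, normalized to have unit variance. Then $k=\Cov(X(\cdot),N)$ satisfies
\[
k'(s)=\frac{x}{\sqrt{2V(x)}}\int_{(0,1/x]}\lambda^2\cos(\lambda s)\,\nu(d\lambda)\ge\frac{\sqrt{V(x)}}{Cx},\qquad0\le s\le x.
\]
So $h:=\inf_{I_j}k-\sup_{I_0}k\ge\sqrt{V(x)}/C$. Let $M_0$ and $M_j$ be the two suprema in the lemma. By the Cauchy--Schwarz inequality and \textbf{G3}, for $a>0$,
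\[
\E\sqrt{M_0M_j}\le\sqrt{\E(M_0e^{aN})\,\E(M_je^{-aN})}\le He^{a^2/2-a\theta h/2}.
\]
The choice $a=\theta h/2$ gives the bound $He^{-\theta^2V(x)/C}$. It remains to show that $\theta^2V(x)\ge j^{2\gamma}/C$.

For $x\ge1$, and for $x\ge\Delta$ under \textbf{A2}, \eqref{pot} and \eqref{spec} give
\[
K^{2\gamma}\sigma^2(x)/C\le\sigma^2(Kx)\le K^2V(x)/2+C\sigma^2(x),\qquad K\ge1.
\]
A large fixed $K$ yields $V(x)\ge\sigma^2(x)/C$, which settles the case $\delta=\Delta$. Since $\sigma$ is unbounded, $\nu((0,1])>0$, and so $V(x)\ge x^2/C$ for $x\le1$. Thus $V(x)\ge\min(x^2,x^{2\gamma})/C$ for all $x>0$, which settles the case $\delta=1/\theta$.
\end{proof}

\end{document}
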